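# The optimal rate of time discretization for subdiffusion with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider subdiffusion of order $\alpha\in(0,1)$ with initial data in $L^2$. We prove that the best energy-norm error attainable with $N$ temporal degrees of freedom is, up to powers of $N$,
$$\exp\Big(-\pi\sqrt{\tfrac{(2-\alpha)(1-\alpha)}{2\alpha}\,N}\Big).$$
The lower bound holds for every method, including adaptive and nonlinear ones. The upper bound is attained by a Galerkin method with an explicit basis $\cos(\xi_j\log t)$, $\sin(\xi_j\log t)$. The same constant in the exponent is reached asymptotically for time-dependent coefficients and for semilinear equations with bounded data. The main tool is a two-sided error formula for every time-spectral Galerkin method built from powers of $t$ and $\log t$. It shows in particular that log orthogonal functions with fixed parameters converge exactly like $\exp(-cN^{1/3})$.

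## 1. Introduction

### 1.1 Setting

Let $0<\alpha<1$ and let $\Omega\subset\mathbb R^d$ be bounded and open. Put $H=L^2(\Omega)$ and $V=H_0^1(\Omega)$. Let $A=-\Delta$ be the Dirichlet Laplacian, with eigenpairs $(\lambda_n,\phi_n)$, and let $\|v\|_\gamma=\|A^{\gamma/2}v\|_H$. Functions are complex valued unless stated otherwise. With $D^\alpha$ the Riemann–Liouville derivative, consider
$$D^\alpha(u-u_0)+Au=0\quad(0<t<1),\qquad \|u_0\|_\gamma<\infty,\quad \gamma>\max\{-1,\,1-1/\alpha\}.\tag{1}$$
The case $u_0\in L^2(\Omega)$ is $\gamma=0$. The weak solution is $u(t)=E_\alpha(-t^\alpha A)u_0$, where $E_\alpha$ is the Mittag-Leffler function. By [1, §3] it lies in the energy space
$$\mathcal X=H^{\alpha/2}(0,1;H)\cap L^2(0,1;V).$$

For a finite-dimensional space $S\subset H^{\alpha/2}(0,1)$, the Galerkin solution $U\in S\otimes V$ is defined by
$$\langle D^\alpha(U-u_0),v\rangle+\int_0^1(\nabla U,\nabla v)\,dt=0\qquad\text{for all }v\in S\otimes V.$$
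Extending by zero and taking Fourier transforms gives
$$\langle D^\alpha w,v\rangle=\frac1{2\pi}\int_{\mathbb R}(i\xi)^\alpha(\hat w,\hat v)_H\,d\xi.\tag{2}$$
The Galerkin form is therefore bounded and coercive on $\mathcal X$ [1, 2], and Céa's lemma applies.

### 1.2 Previous results

- **Polynomials.** For the method of Li and Xu [2], Luo and Xie [1] proved the rate $N^{-(1-\alpha+\alpha\gamma)}$ for $\gamma\le2$. They asked for a basis that overcomes the singularity at $t=0$, with a rigorous analysis for nonsmooth data. They also conjectured an $L^2(L^2)$ estimate.
- **Singular bases.** Müntz bases $t^{k\nu}$ were developed in [3, 4]. Chen and Shen [5] introduced log orthogonal functions and proved exponential convergence for individual functions $t^r\log^kt$. Chen, Shen, Zhang and Zhou [6] proved spectral accuracy of this basis for subdiffusion, with a rate depending on the regularity of the data.
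- **Other fast methods.** Mustapha [7] proved a bound $e^{-c\sqrt N}$ for $hp$ time stepping, assuming analytic regularity of the solution. For autonomous linear problems, contour quadrature gives root-exponential upper bounds [8]. Rational Krylov methods give exponential bounds whose rate degenerates as the spatial mesh is refined [9].
- **Harder equations.** Li, Lin, Ma and Rao [10] proved spectral convergence for semilinear problems with bounded measurable data. Algebraic rates for time-dependent coefficients and rough data are proved in [11].

To my knowledge, neither the best possible rate for (1) nor the exact rate of log orthogonal functions for rough data was known.

### 1.3 New results

Set
$$\sigma=\frac{\alpha-1}2,\qquad \rho=\frac{\alpha\gamma}2-\sigma>0,\qquad \theta=\frac\pi\alpha-\frac\pi2,$$
$$c_*=\sqrt{2\pi\rho\theta}=\pi\sqrt{\frac{(2-\alpha)(1-\alpha+\alpha\gamma)}{2\alpha}}.$$
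Let $\Lambda$ be a finite multiset in the half-plane $\operatorname{Re}\mu>\sigma$, and write $z_\mu=\mu-\sigma$. Define the Müntz space and the Blaschke product
$$S_\Lambda=\operatorname{span}\{t^\mu\log^kt:\ \mu\in\Lambda,\ 0\le k<\operatorname{mult}\mu\},\qquad B_\Lambda(z)=\prod_{\mu\in\Lambda}\frac{z-z_\mu}{z+\bar z_\mu}.$$
Let $U_\Lambda$ be the Galerkin solution in $S_\Lambda\otimes V$. For a finite Blaschke product $B$ of the right half-plane, put
$$L(B)=\min_{\xi\in\mathbb R}\big(\theta|\xi|-\log|B(\rho+i\xi)|\big),\qquad L(\Lambda)=L(B_\Lambda).$$
Finally, let $\Lambda_0=\{k\alpha:k\in\mathbb Z,\ 0\le k\le\gamma/2\}$. For $0\le\gamma<2$, the condition $\Lambda\supset\Lambda_0$ says only that $S_\Lambda$ contains the constants.

Constants in Theorems 1 and 2 depend only on $\alpha,\gamma,\Omega$.

**Theorem 1 (error formula).** For every $\Lambda\supset\Lambda_0$ and every $u_0$, with $L=L(\Lambda)$,
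$$\|u-U_\Lambda\|_{\mathcal X}\le(2+L)^Ce^{-L}\|u_0\|_\gamma .$$
Conversely, there is one datum $u_0^*$ with $\|u_0^*\|_\gamma\le1$ whose solution $u^*$ satisfies
$$\|u^*-U^*_\Lambda\|_{\mathcal X}\ge(2+L)^{-C}e^{-L}\qquad\text{for every such }\Lambda.$$

**Theorem 2 (the optimal rate).**

(i) For every $N\ge2$ and every function $U=\sum_{k=1}^N\psi_k(t)v_k$ with $v_k\in H$,
$$C\|u^*-U\|_{\mathcal X}\ \ge\ \|t^{-\alpha/2}(u^*-U)\|_{L^2(0,1;H)}\ \ge\ N^{-C}e^{-c_*\sqrt N}.$$

(ii) For even $N\ge2$ let
$$\Lambda_N=\Lambda_0\cup\Big\{\frac{\alpha\gamma}2\pm i\xi_j:\ 0\le j<\frac N2\Big\},\qquad \xi_j=\frac{c_*}\theta\big(\sqrt N-\sqrt{2j}\big).$$
Then for every $u_0$, the solution $U=U_{\Lambda_N}$ satisfies
$$\|u-U\|_{\mathcal X}+\sup_{0<t\le1}t^{(1-\alpha)/2}\|u(t)-U(t)\|_H\le N^Ce^{-c_*\sqrt N}\|u_0\|_\gamma .$$

In (i), both $\psi_k$ and $v_k$ may depend on $u^*$. The bound thus covers adaptive and $hp$ time stepping, contour quadrature, Krylov methods and reduced bases, with $N$ the number of spatial functions in the output. For $\alpha=\frac12$ and $L^2$ data, polynomials give $N^{-1/2}$, whereas the optimal rate is $e^{-2.72\ldots\sqrt N}$.

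**Corollary 3 (rates of the existing bases).** Adjoin $\Lambda_0$ to each of the following bases, where $0\le k<N$. The worst-case error is $e^{-L}$ up to powers of $L$, with $L$ as follows.

| Basis | $L$, up to $O(1)$ |
|---|---|
| $t^{k\nu}$, with $\nu>0$ fixed | $(2\rho/\nu)\log N$ |
| $t^\mu\log^kt$, with $\mu>\sigma$ fixed | $\frac32\big(4(\mu-\sigma)\rho\theta^2N\big)^{1/3}$ |
| $t^\mu\log^kt$, with $\mu=\sigma+\sqrt{\rho N/\theta}$ | $2\sqrt{\rho\theta N}$ |

Every real $\Lambda$ satisfies $L(\Lambda)\le2\sqrt{\rho\theta|\Lambda|}$.

The first row with $\nu=1$ gives the exponent of Luo and Xie. The second row is the log orthogonal basis. Rescaled as in the third row, that basis is optimal among real exponents, but it still needs asymptotically $\pi/2$ times as many unknowns as $\Lambda_N$.

**Theorem 4 (variable coefficients and nonlinearities).** Let $\gamma=0$, and consider either of the following problems.

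(a) $D^\alpha(u-u_0)+\mathcal A(t)u=f(t)$ with $u_0\in H$. Here $\mathcal A(t)\in\mathcal L(V,V^*)$ and $f(t)\in V^*$ are holomorphic in $t$ near $[0,1]$, $\mathcal A(t)$ is uniformly coercive on $[0,1]$, and $\mathcal A(0)$ is Hermitian.

(b) $D^\alpha(u-u_0)+Au=F(u)$ with real $u_0\in L^\infty(\Omega)$. Here $F$ is entire and real on $\mathbb R$, and $u:(0,1]\to L^\infty(\Omega)$ is a bounded continuous mild solution. In the Galerkin scheme, use real functions, replace $F$ by a Lipschitz function $F_0$ equal to $F$ on the range of $u$, and multiply the test functions by $e^{-2\omega t}$, where $\omega^\alpha\cos(\alpha\pi/2)>2\operatorname{Lip}F_0$.

Let $U$ be the Galerkin solution for the exponents $\Lambda_N\cup\{k\alpha:1\le k\le N^{2/3}\}$, which number $N+o(N)$. Then for every $c<c_*$ there is $C_c$, independent of $N$, such that
$$\|u-U\|_{\mathcal X}+\sup_{0<t\le1}t^{(1-\alpha)/2}\|u(t)-U(t)\|_H\le C_c\,e^{-c\sqrt N}.$$

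Case (a) allows diffusion coefficients that are only bounded and measurable in space. It contains (1), so $c_*$ cannot be increased for this class. Case (b) includes the Allen–Cahn equation with discontinuous data.

These theorems answer the question of Luo and Xie on singular bases. Their $L^2(L^2)$ conjecture has a short separate proof, given in §7.

**Remarks.** The Galerkin matrices for (1) are explicit:
$$\int_0^1t^{\mu+\bar\nu}dt=\frac1{\mu+\bar\nu+1},\qquad\langle D^\alpha t^\mu,t^\nu\rangle=\frac{\Gamma(\mu+1)}{\Gamma(\mu+1-\alpha)\,(\mu+\bar\nu+1-\alpha)}.$$
If $V$ is replaced by a finite element space with a $V$-stable $L^2$ projection $P_h$, Céa's lemma adds only $C\|u-P_hu\|_{\mathcal X}$ to the energy error bounds. All results concern exact arithmetic; conditioning is not studied here.

**Sources of ideas.** The quantity $L(\Lambda)$ is analogous to the index in Newman's Müntz–Jackson theorem [12]. The topological step in §4 is due to Fisher and Micchelli [13]. Square-root spacing is familiar from pole clustering in rational approximation [14]. For the benefit of rescaling Laguerre bases, see [15].

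## 2. Preliminaries

We write $\int_{(c)}$ for the upward integral along the vertical line with real part $c$. The symbol $\mathcal H^2$ denotes the Hardy space of the right half-plane, and $P_p(\xi)=p/(\pi(p^2+\xi^2))$ is its Poisson kernel. Standard facts about these are in [16]. The parameter $R$ is always at least $2$, so constants can be absorbed into $R^C$.

Fix $0<\eta<\min\{1,\rho\}$ so small that $\alpha\gamma/2-\eta>-\alpha$ and the interval $(\alpha\gamma/2,\alpha\gamma/2+2\eta]$ contains no multiple of $\alpha$.

### Logarithmic time

Put $\tilde v(x)=e^{\sigma x}v(e^{-x})$ for $x\ge0$. Then $t^s$ becomes $e^{-(s-\sigma)x}$. For scalar functions $v$ and for $w=\sum w_n(t)\phi_n$, define
$$\|v\|_{[\lambda]}^2=\int_0^\infty(|\tilde v|^2+|\tilde v'|^2)(1+\lambda e^{-\alpha x})\,dx,\qquad\|w\|_{\mathcal Y}^2=\sum_n\|w_n\|_{[\lambda_n]}^2.$$
We have
$$\|\tilde w\|_{L^2(0,\infty;H)}=\|t^{-\alpha/2}w\|_{L^2(0,1;H)}\le C\|w\|_{\mathcal X}\le C'\|w\|_{\mathcal Y}.\tag{3}$$
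The first inequality is Hardy's inequality [17, §1.4.4]. For the second, note that $\|v\|^2_{L^2(0,1)}=\int e^{-\alpha x}|\tilde v|^2dx$, and that the squared Slobodeckij seminorm of $v$ in $H^{\alpha/2}(0,1)$ equals
$$2\int_0^1\frac{\|\tilde v-p^\sigma\tilde v(\cdot-\log p)\|^2_{L^2(0,\infty)}}{(1-p)^{1+\alpha}}\,dp .$$
The numerator is at most $Cp^{\alpha-1}(1-p)^2\|\tilde v\|^2_{H^1}$, which proves (3).

For $v\in S_\Lambda$ we also have
$$\sup|\tilde v|^2\le2\sum_{\mu\in\Lambda}\operatorname{Re}z_\mu\ \|\tilde v\|_{L^2}^2 .$$
Indeed, the space of these $\tilde v$ is invariant under left translation, and an orthonormal basis $(e_k)$ of it satisfies
$$\sum|e_k(0)|^2=-2\operatorname{Re}\operatorname{tr}(d/dx)=2\sum\operatorname{Re}z_\mu.$$
Apply this bound to $U_\Lambda-w$ with $w\in S_\Lambda\otimes V$. Together with Céa's lemma, (3) and the embedding $H^1\subset L^\infty$, it gives
$$\begin{aligned}\|u-U_\Lambda\|_{\mathcal X}&\le C\operatorname{dist}_{\mathcal Y}(u,S_\Lambda\otimes V),\\ \sup_t\,t^{(1-\alpha)/2}\|u-U_\Lambda\|_H&\le C\Big(1+\sum\operatorname{Re}z_\mu\Big)^{1/2}\operatorname{dist}_{\mathcal Y}(u,S_\Lambda\otimes V).\end{aligned}\tag{4}$$

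### Poisson averages

Suppose $h$ is $C$-Lipschitz and $0\le h\le CR$. Since $\int P_p(\xi)\min\{|\xi|,R\}\,d\xi\le C\log R$, we have
$$|P_p*h-h|\le C\log R\qquad(0<p\le\rho+1).\tag{5}$$
Now let $\vartheta>0$, $L\ge0$ and $R\ge2+L$, and let $B$ be a finite Blaschke product with $|B(\rho+i\xi)|\le e^{\vartheta|\xi|-L}$. Since also $|B|\le1$, the Poisson inequality in $\operatorname{Re}z>\rho$ and (5) give
$$\log|B(p+i\xi)|\le-(L-\vartheta|\xi|)_++C\log R\qquad(\rho\le p\le\rho+1).\tag{6}$$

### Profiles

A *$\vartheta$-profile* is a function
$$y(t)=\frac1{2\pi i}\int_{(c)}m(s)\,t^s\,ds\qquad(-\alpha<c<0)$$
whose symbol $m$ has two properties:

- It is holomorphic in $\operatorname{Re}s>-\alpha$, apart from at most simple poles at $0,\alpha,2\alpha,\dots$.
- In each vertical strip, $|m(s)|\le C|s|^Ce^{-\vartheta|\operatorname{Im}s|}$ for $|\operatorname{Im}s|\ge1$.

We write $y_\lambda(t)=y(\lambda^{1/\alpha}t)$. The classical Mellin–Barnes formulas give two examples:
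$$y(t)=E_\alpha(-t^\alpha),\qquad m(s)=\frac{-\pi}{\alpha\sin(\pi s/\alpha)\,\Gamma(1+s)},\qquad\vartheta=\theta;\tag{7}$$
$$y(t)=\frac1{1+e^{i\varphi}t^\alpha},\qquad m(s)=\frac{-\pi e^{i\varphi s/\alpha}}{\alpha\sin(\pi s/\alpha)},\qquad\vartheta=\frac{\pi-|\varphi|}\alpha\quad(|\varphi|<\pi).\tag{8}$$
In (7), Stirling's formula gives $|m(c+i\xi)|\asymp|\xi|^{-c-1/2}e^{-\theta|\xi|}$ for $|\xi|\ge1$.

## 3. The upper bound

**Proposition 5.** Let $y$ be a $\vartheta$-profile. There are constants $\kappa>0$ and $C$ such that the following hold for all $\lambda=e^{\alpha x_0}\ge1$.

(a) $\|y_\lambda\|_{[\lambda]}\le C\lambda^{\gamma/2}e^{-\kappa x_0}$.

(b) If $\Lambda\supset\Lambda_0$, $L\ge0$ and $|B_\Lambda(\rho+i\xi)|\le e^{\vartheta|\xi|-L}$ for all $\xi$, then
$$\operatorname{dist}_{[\lambda]}(y_\lambda,S_\Lambda)\le(2+L)^Ce^{-L}\lambda^{\gamma/2}.$$

The two parts of the weight $1+\lambda e^{-\alpha x}$ correspond to different vertical lines, and $B_\Lambda$ is unimodular on only one of them. Step 2 below overcomes this with a self-improving estimate.

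**Proof.** Put $\beta=\alpha/2$.

*Step 1: duality.* A functional of norm at most one for $\|\cdot\|_{[\lambda]}$ has the form
$$\ell(v)=\int_0^\infty(g_0\tilde v+g_1\tilde v')\,dx,\qquad\int_0^\infty\frac{|g_0|^2+|g_1|^2}{1+e^{\alpha(x_0-x)}}\,dx\le1 .$$
Define
$$K(z)=\frac1{z+1}\int_0^\infty(g_0-zg_1)\,e^{z(x_0-x)}dx=K_-(z)+K_+(z),$$
where $K_-$ is the part with $x<x_0$ and $K_+$ is the part with $x>x_0$.

By Plancherel's theorem, $e^{-x_0z}K\in\mathcal H^2$ and $\|K_+\|_{\mathcal H^2}\le C$. Hence $|K_+(z)|\le C(\operatorname{Re}z)^{-1/2}$. The function $K_-$ is holomorphic in $\operatorname{Re}z>-1$, and Cauchy–Schwarz gives
$$|K_-(z)|\le C\Big(\int_0^{x_0}e^{2(\operatorname{Re}z+\beta)x}dx\Big)^{1/2}\qquad(\operatorname{Re}z\ge-\beta).\tag{9}$$

Choose $q>0$ and $r\in(-\beta,\rho-\beta)$ such that $q+\sigma$ and $r+\sigma$ lie in $(-\alpha,0)$. The number $q$ exists because $\sigma<0$. The number $r$ exists because, by (1), the interval $(-\frac12,\frac{\alpha(\gamma-1)}2)$ meets $(-\alpha,0)$. Set $\kappa=\rho-\beta-r\in(0,\rho)$ and $M(z)=(z+1)m(z+\sigma)$. Then $\ell(y_\lambda)=e^{\sigma x_0}J$, where
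$$J=\frac1{2\pi i}\int_{(q)}MK\,dz=\frac1{2\pi i}\int_{(q)}MK_+\,dz+\frac1{2\pi i}\int_{(r)}MK_-\,dz.\tag{10}$$
The $K_+$ term is $O(1)$, and by (9) the $K_-$ term is $O(e^{(\rho-\kappa)x_0})$. Since $e^{(\sigma+\rho)x_0}=\lambda^{\gamma/2}$, this proves (a).

For (b), put $R=2+L$. By (a) we may assume $x_0\le L/\kappa$. By the Hahn–Banach theorem, it suffices to prove
$$|J|\le R^Ce^{\rho x_0-L}\tag{11}$$
when $\ell$ annihilates $S_\Lambda$. In that case $K$ vanishes at the zeros of $B_\Lambda$, with multiplicity, so $e^{-x_0z}K/B_\Lambda\in\mathcal H^2$.

*Step 2: a self-improving bound.* Put
$$\rho'=\rho+\frac\eta R,\qquad X(\xi)=\frac{(L-\vartheta|\xi|)_+}\rho,\qquad h(\xi)=(x_0-X(\xi))_+,$$
$$Q=\sup_\xi\big(\log|K_-(i\xi)|-\beta h(\xi)\big)_+ .$$
By (9), $Q$ is finite. Almost everywhere on the imaginary axis,
$$\log|K|\le Q+\beta h+|K_+|.$$
Apply the Poisson inequality to $e^{-x_0z}K/B_\Lambda$. Use (5), (6), the bound $P_{\rho'}*|K_+(i\cdot)|\le C$, and $(\rho'-\rho)x_0\le C$. The result is
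$$\log|K(\rho'+i\xi)|\le\rho\,(x_0-X(\xi))+\beta h(\xi)+Q+C\log R.\tag{12}$$
Since $K_+$ is bounded on this line,
$$\log|K_-(\rho'+i\xi)|\le(\rho+\beta)h(\xi)+Q+C\log R.$$
On the line $\operatorname{Re}z=-\beta$, (9) gives $\log|K_-|\le C\log R$.

The function $K_-$ is bounded and holomorphic in the strip between these two lines. Seen from $p+i\xi$, the right-hand line has harmonic measure $(p+\beta)/(\rho'+\beta)$. Harmonic measure in the strip has uniformly bounded first moment about the height $\xi$, and $h$ is Lipschitz. Therefore
$$\log|K_-(p+i\xi)|\le(p+\beta)h(\xi)+\frac{p+\beta}{\rho+\beta}\,Q+C\log R\qquad(-\beta\le p\le\rho').\tag{13}$$
Taking $p=0$ gives $Q\le\frac\beta{\rho+\beta}Q+C\log R$. Hence $Q\le C\log R$, and $Q$ can be dropped from (12) and (13).

*Step 3: the contour.* Let $\xi_*=(L-\rho x_0)/\vartheta$, which is at most $L/\vartheta$. The goal (11) is $|J|\le R^Ce^{-\vartheta\xi_*}$. By the definition of $h$,
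$$\rho h(\xi)\le\vartheta(|\xi|-\xi_*)_+ .$$
Since $r+\beta=\rho-\kappa$, (13) gives
$$\int_{|\xi|\ge\xi_*}|MK_-|(r+i\xi)\,d\xi\le R^Ce^{-\vartheta\xi_*}\int_{|\xi|\ge\xi_*}(1+|\xi|)^Ce^{-\frac{\kappa\vartheta}\rho(|\xi|-\xi_*)}d\xi\le R^{C'}e^{-\vartheta\xi_*}.\tag{14}$$

Suppose first that $\xi_*\le1$. By (13), the parts of (10) not covered by (14) are at most $R^C\le R^{C'}e^{-\vartheta\xi_*}$. This proves (11).

Suppose now that $\xi_*>1$. Move the first integral in (10) to $\operatorname{Re}z=\rho'$. No residue appears, because $\Lambda\supset\Lambda_0$ makes $K$ vanish at every pole of $M$ that is crossed. On the new line,
$$|M|\le CR(1+|\xi|)^Ce^{-\vartheta|\xi|}.$$
The integral splits into three contributions.

1. On $|\xi|\le\xi_*$ we have $h=0$. So (12) gives $|MK|\le R^Ce^{\rho x_0-L}$ on a segment of length at most $CR$.
2. On $|\xi|>\xi_*$, the term $MK_+$ contributes at most $R^Ce^{-\vartheta\xi_*}$, because $K_+$ is bounded.
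3. On $|\xi|>\xi_*$, move the two tails of $\int MK_-$ to $\operatorname{Re}z=r$ and use (14). This creates horizontal segments at heights $\pm\xi_*$. There $h=0$, so $|MK_-|\le R^Ce^{-\vartheta\xi_*}$ by (13).

This proves (11). ∎

**Proof of the upper bound in Theorem 1.** Take the profile (7), so that $u=\sum(u_0,\phi_n)\,y_{\lambda_n}\phi_n$. Apply Proposition 5 with $L=L(\Lambda)$ to each mode. For the finitely many $\lambda_n<1$, apply it with $\lambda=1$ to the profile $y_{\lambda_n}$. Summing squares shows that $u\in\mathcal Y$ and
$$\operatorname{dist}_{\mathcal Y}(u,S_\Lambda\otimes V)\le(2+L)^Ce^{-L}\|u_0\|_\gamma.\tag{15}$$
Now use (4). ∎

## 4. The lower bounds

Order the eigenvalues increasingly, with $n\ge1$, and put $x_n=\alpha^{-1}\log\lambda_n$. Define
$$u_0^*=\sum_n\lambda_n^{-\gamma/2}c_n\phi_n,\qquad c_n^2=\frac1\pi\int_{x_n}^{x_{n+1}}\frac{dx}{1+x^2}.$$
Then $\|u_0^*\|_\gamma\le1$.

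Let $v$ be a fixed nonzero function in $C_c^\infty(\Omega)$ multiplied by a plane wave of frequency $k\ge1$. Then $\|(A-k^2)v\|\le Ck\|v\|$, so some eigenvalue lies within $Ck$ of $k^2$. Consequently
$$\min_n|x-x_n|\le Ce^{-\alpha x/2}\qquad\text{for all large }x.\tag{16}$$

Let $W(z)=B_{\Lambda_0}(z)/(z+1)$. For a finite Blaschke product $B$ and $b\ge0$, the function
$$G(z)=W(z)B(z)e^{-bz}$$
lies in $\mathcal H^2$. It is the Laplace transform of some $g\in L^2(0,\infty)$ with $\|g\|^2=\frac12$. Define
$$\ell_{B,b}(v)=\int_0^\infty g\,\tilde v\,dx,\qquad\text{so that}\qquad\ell_{B,b}(t^s)=G(s-\sigma).$$

**Lemma 6.** There are constants $C_1$ and $C$ with the following property. If $L=L(B)$, $R\ge2+L$ and $b=C_1\log R$, then
$$\|\ell_{B,b}(u^*)\|_H\ge R^{-C}e^{-L}.$$

**Proof.** Take $y$ and $m$ from (7), and let $\Psi(z)=m(z+\sigma)W(z)B(z)$. The zeros of $W$ cancel exactly the poles of $m(z+\sigma)$ at $z_\mu$, $\mu\in\Lambda_0$. Moving the contour to $\operatorname{Re}z=\rho$ therefore gives
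$$\ell_{B,b}(y_{\lambda_n})=\lambda_n^{\gamma/2}e^{-\rho b}\,\psi(x_n-b),\qquad\psi(x)=\frac1{2\pi}\int\Psi(\rho+i\xi)e^{i\xi x}d\xi.\tag{17}$$

The function $m(z+\sigma)W(z)$ has no zero on $\operatorname{Re}z=\rho$. By Stirling's formula, its modulus there is at least $C^{-1}(1+|\xi|)^{-C}e^{-\theta|\xi|}$. The minimum defining $L(B)$ is attained at some $|\xi|\le L/\theta$. Hence
$$\|\psi\|_{L^1(\mathbb R)}\ge\max_\xi|\Psi(\rho+i\xi)|\ge R^{-C}e^{-L}.\tag{18}$$

Next, integrate along the lines $\rho-\eta$, $\rho+\eta$ and $\rho$ respectively. Use $|B|\le1$ on the first line and (6) on the other two. For all real $x$ this gives
$$|\psi(x)|\le Ce^{-\eta x},\qquad|\psi(x)|\le R^Ce^{-L}e^{\eta x},\qquad|\psi'(x)|\le R^Ce^{-L}.$$
By (18) and the first two bounds, at least half of $\|\psi\|_{L^1}$ comes from an interval $[-C\log R,\,CR]$. By the third bound, this interval contains an interval $I$ such that
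$$|I|=R^{-C},\qquad|\psi|\ge R^{-C}e^{-L}\ \text{ on }I.$$
None of these constants depends on $b$.

By (16), for $C_1$ large enough the left half of $I+b$ contains some $x_n$. The intervals $[x_n,x_{n+1}]$ with $x_n\in I+b$ then cover its right half, so $\sum_{x_n\in I+b}c_n^2\ge R^{-C}$. By (17),
$$\|\ell_{B,b}(u^*)\|_H^2=e^{-2\rho b}\sum_nc_n^2\,|\psi(x_n-b)|^2\ge R^{-C}e^{-2L}.\qquad∎$$

**Proof of the lower bound in Theorem 1.** Take $B=B_\Lambda$ and $R=2+L(\Lambda)$. Then $\ell_{B,b}$ annihilates $S_\Lambda$, so
$$R^{-C}e^{-L}\le\|\ell_{B,b}(u^*-U^*_\Lambda)\|_H\le\|t^{-\alpha/2}(u^*-U_\Lambda^*)\|_{L^2(0,1;H)}.$$
Now apply (3). ∎

For Theorem 2 we need a formula for $|B|$. If $B$ has zeros $a_j+i\omega_j$, then
$$-\log|B(\rho+i\xi)|=\sum_jk_{a_j}(\xi-\omega_j),$$
where
$$k_a(\xi)=\frac12\log\frac{(a+\rho)^2+\xi^2}{(a-\rho)^2+\xi^2}=\operatorname{artanh}\frac{2a\rho}{a^2+\rho^2+\xi^2},\qquad\int_{\mathbb R}k_a=2\pi\min\{a,\rho\}.\tag{19}$$
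Integrating the inequality $(L(B)-\theta|\xi|)_+\le-\log|B(\rho+i\xi)|$ gives $L(B)^2/\theta\le2\pi\rho\deg B$. That is,
$$L(B)\le c_*\sqrt{\deg B}.\tag{20}$$

**Proof of Theorem 2(i).** We may assume that the $v_k$ are orthonormal. We may also assume $\tilde\psi_k\in L^2(0,\infty)$, since otherwise the error is infinite. Put $R=2+c_*\sqrt N$ and $b=C_1\log R$. Following [13], we find $B$ of degree at most $N$ such that $\ell_{B,b}$ annihilates every $\psi_k$.

Fix $N+1$ distinct points in the right half-plane, and let $w\in\mathbb C^{N+1}$ be a unit vector. By Pick's theorem [16, Ch. I], the holomorphic function of least supremum norm with values $w$ at these points is unique. It equals $c(w)B_w$, where $c(w)>0$ and $B_w$ is a Blaschke product of degree at most $N$, with a unimodular constant factor allowed.

The function $c(w)$ is a norm, hence continuous. Uniqueness and Montel's theorem then show that $w\mapsto B_w$ is odd and continuous for locally uniform convergence. The corresponding functions $g$ are bounded in $L^2$ and their Laplace transforms vary continuously, so they vary weakly continuously. Thus
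$$w\mapsto\big(\ell_{B_w,b}(\psi_k)\big)_{k=1}^N$$
is a continuous odd map from $S^{2N+1}$ to $\mathbb R^{2N}$. By the Borsuk–Ulam theorem it vanishes at some $w$.

For $B=B_w$ we have $\ell_{B,b}(U)=0$. Lemma 6 and (20) give
$$\|t^{-\alpha/2}(u^*-U)\|_{L^2(0,1;H)}\ge\|\ell_{B,b}(u^*)\|_H\ge R^{-C}e^{-c_*\sqrt N}.$$
Together with (3), this proves the claim. ∎

## 5. Computing $L(\Lambda)$

**Proof of Theorem 2(ii).** The zeros of $B_{\Lambda_N}$ include the $N$ points $\rho\pm i\xi_j$. Consider the density
$$n(\xi)=\frac{(c_*\sqrt N-\theta|\xi|)_+}{2\pi\rho}.$$
It has total mass $N$, and mass exactly $j$ on $(\xi_j,\infty)$. So its distribution function differs by at most one from the counting function of the points $\pm\xi_j$.

Let $\bar k=\min\{k_\rho,\log N\}$. This function has total variation $2\log N$, and $\int(k_\rho-\bar k)\le C/N$. Integration by parts gives
$$-\log|B_{\Lambda_N}(\rho+i\xi)|\ge\sum_{j,\pm}\bar k(\xi\mp\xi_j)\ge(\bar k*n)(\xi)-2\log N\ge(k_\rho*n)(\xi)-C\log N.$$
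Now $\int k_\rho=2\pi\rho$ and $k_\rho(\xi)\le2\rho^2/\xi^2$, while $n$ is $C$-Lipschitz and bounded by $C\sqrt N$. As in (5), it follows that $k_\rho*n\ge2\pi\rho\,n-C\log N$. Hence
$$L(\Lambda_N)\ge c_*\sqrt N-C\log N.\tag{21}$$
The theorem follows from (4), (15), (20) and (21). ∎

**Proof of Corollary 3.** Maximizing (19) over $a$ gives
$$k_a(\xi)\le\operatorname{arsinh}(\rho/|\xi|)\le\rho/|\xi|.$$
For real $\Lambda$, therefore,
$$L(\Lambda)\le\min_{\xi>0}\big(\theta\xi+\rho|\Lambda|/\xi\big)=2\sqrt{\rho\theta|\Lambda|}.$$
Adjoining $\Lambda_0$ increases $-\log|B(\rho+i\xi)|$, and the increase is $O(1)$ when $|\xi|\ge1$. In each case below the minimum is attained, up to $O(1)$, at such a point. So we may ignore $\Lambda_0$.

*First row.* Here $a_j=j\nu-\sigma$. Comparison with an integral gives
$$\sum_{j<N}k_{a_j}(\xi)\ge\frac{2\rho}\nu\log\frac N{1+|\xi|}-C,\qquad\sum_{j<N}k_{a_j}(1)\le\frac{2\rho}\nu\log N+C.$$
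Since $\theta|\xi|-\frac{2\rho}\nu\log(1+|\xi|)$ is bounded below, the claim follows.

*Second row.* Put $a=\mu-\sigma$, so that $L=\min_{\xi\ge0}(\theta\xi+Nk_a(\xi))$. The function $k_a$ decreases on $(0,\infty)$ and equals $2a\rho\,\xi^{-2}+O(\xi^{-4})$. The minimizer is therefore of order $N^{1/3}$, and
$$L=\min_{\xi>0}\big(\theta\xi+2Na\rho\,\xi^{-2}\big)+o(1)=\tfrac32(4a\rho\theta^2N)^{1/3}+o(1).$$

*Third row.* Here $a=\sqrt{\rho N/\theta}$. Put $\xi=av$. Uniformly in $v\ge0$,
$$\theta\xi+Nk_a(\xi)=\theta a\Big(v+\frac2{1+v^2}\Big)+o(1)=\theta a\Big(2+\frac{v(1-v)^2}{1+v^2}\Big)+o(1).$$
The main term has minimum $2\theta a=2\sqrt{\rho\theta N}$, attained at $v=1$. ∎

## 6. Proof of Theorem 4

In this section $\gamma=0$. Fix $0<\vartheta<\vartheta'<\theta$. Constants may depend on $\vartheta$, $\vartheta'$ and the problem.

### Step 1: quasi-optimality

In case (a) the Galerkin form is bounded and coercive on $\mathcal X$. In case (b),
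$$\langle D^\alpha v,e^{-2\omega t}v\rangle=\frac1{2\pi}\int(\omega+i\xi)^\alpha\,\|\widehat{e^{-\omega t}v}\|_H^2\,d\xi,\qquad\operatorname{Re}(\omega+i\xi)^\alpha\ge\cos\frac{\alpha\pi}2\,|\omega+i\xi|^\alpha .$$
By the choice of $\omega$, half of this term dominates the contribution of $F_0$. The nonlinear form is thus strongly monotone and Lipschitz on the real space $\mathcal X$.

In both cases $U$ exists, is unique, and satisfies Céa's lemma. The trial space is closed under conjugation, so restricting to real functions costs nothing. Hence (4) holds, and it remains to bound the distance in $\mathcal Y$.

### Step 2: analytic continuation

**Claim.** For some $\delta\in(0,1)$, the function $\mathbf u(\tau)=u(\tau^{1/\alpha})$ extends holomorphically, with values in $V$, to a neighbourhood of
$$(0,1]\cup\Sigma,\qquad\Sigma=\{0<|\tau|\le\delta,\ |\arg\tau|\le\alpha\vartheta\},$$
and
$$\|\mathbf u(\tau)\|_H+|\tau|^{1/2}\|\mathbf u(\tau)\|_V\le C\qquad(\tau\in\Sigma).\tag{22}$$

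*Case (a).* For $|\arg\tau|<\alpha\vartheta'$ and $|\tau|$ small, and for $\tau$ near $(0,1]$, consider the weak problem
$$D_s^\alpha(w-u_0)+\tau\mathcal A(\tau^{1/\alpha}s)w=\tau f(\tau^{1/\alpha}s),\qquad0<s<1.$$
Its operator $\mathcal X\to\mathcal X^*$ and its right-hand side are holomorphic in $\tau$. For $\tau\in(0,1]$ it is coercive, and its solution is $w_\tau(s)=u(\tau^{1/\alpha}s)$. Invertibility is an open condition, so $w_\tau$ is holomorphic near $(0,1]$.

For $|\arg\tau|<\alpha\vartheta'$, the three angles $\pm\alpha\pi/2$ and $\arg\tau$ lie in an interval of length
$$\max\{\alpha\pi,\ \alpha\vartheta'+\alpha\pi/2\}<\pi.$$
Freeze $\mathcal A$ at the Hermitian operator $\mathcal A(0)$. By (2), a unimodular multiple of the resulting form is uniformly coercive with respect to
$$\|w\|^2_{H^{\alpha/2}(0,1;H)}+|\tau|\,\|w\|^2_{L^2(0,1;V)}.$$
For small $|\tau|$, the perturbation $\mathcal A(\tau^{1/\alpha}s)-\mathcal A(0)$ preserves this coercivity. By the Lax–Milgram theorem, $w_\tau$ exists, is holomorphic in $\tau$, and is uniformly bounded in this norm.

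Put $a(\tau)=\int_0^1w_\tau(s)\,ds$. For real $t$ we have $t\,a(t^\alpha)=\int_0^tu$, so $\mathbf u=a+\alpha\tau a'$. This formula gives the extension. Cauchy's estimate on discs of radius comparable to $|\tau|$ gives (22).

*Case (b).* On every sector $|\arg z|\le\varphi<\pi$,
$$\|(z+A)^{-1}\|_{L^\infty\to L^\infty}\le C|z|^{-1},\qquad\|(z+A)^{-1}\|_{H\to V}\le C|z|^{-1/2}.$$
The first bound follows by duality from the fact that the Dirichlet heat semigroup is bounded holomorphic of angle $\pi/2$ on $L^1(\Omega)$ [18]. The second follows from the spectral theorem. Insert these bounds in Hankel's formula
$$E_{\alpha,b}(-\zeta A)=\frac1{2\pi i}\int e^pp^{\alpha-b}(p^\alpha+\zeta A)^{-1}dp,\qquad b\in\{1,\alpha\},$$
using a contour that avoids $0$ and has rays at angles slightly beyond $\pm\pi/2$. It follows that these operators are holomorphic for $|\arg\zeta|<\alpha\vartheta'$. Their norms are at most $C$ on $L^\infty$, and at most $C|\zeta|^{-1/2}$ from $H$ to $V$.

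In the Banach algebra $C_b((0,1];L^\infty(\Omega))$, consider
$$w(s)=E_\alpha(-\tau s^\alpha A)u_0+\tau\int_0^s(s-r)^{\alpha-1}E_{\alpha,\alpha}(-\tau(s-r)^\alpha A)F(w(r))\,dr.\tag{23}$$
The right-hand side is holomorphic in $(\tau,w)$. For small $|\tau|$ in the sector it is a contraction on a fixed ball, which gives a bounded holomorphic family $w_\tau$.

For $\tau\in(0,1]$, the function $u(\tau^{1/\alpha}s)$ solves (23). The linearization there is the identity minus a weakly singular Volterra operator, so it is invertible. The implicit function theorem extends $w_\tau$ to a neighbourhood of $(0,1]$. The local extensions agree, because bounded solutions of (23) are unique by the fractional Gronwall inequality.

Set $\mathbf u(\tau)=w_\tau(1)$. The operator bounds and (23) give (22) and local boundedness in $V$. Since $\mathbf u$ is holomorphic in $H$, it is then holomorphic in $V$. This proves the claim.

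### Step 3: approximation

Apply Cauchy's formula on the boundary of the union of $\Sigma$ and a thin rectangle around $[\delta/2,1]$. By (22), a small arc around the origin contributes nothing in the limit. Thus
$$u(t)=\frac1{2\pi i}\int_\Gamma\frac{\mathbf u(\zeta)}{1-t^\alpha/\zeta}\,\frac{d\zeta}\zeta+\mathbf u_2(t^\alpha).\tag{24}$$
Here $\Gamma$ consists of the two radial sides of $\Sigma$. The function $\mathbf u_2$ is a Cauchy integral over a compact set disjoint from $[0,1]$.

So $\mathbf u_2$ is holomorphic near $[0,1]$, and polynomials of degree $k$ approximate it in $C^1([0,1];V)$ with error $Ce^{-k/C}$. This norm dominates the $\mathcal Y$-norm after the substitution $\tau=t^\alpha$. The exponents $k\alpha$, $0\le k\le N^{2/3}$, therefore approximate the last term of (24) with error $Ce^{-N^{2/3}/C}$.

For $\zeta\in\Gamma$ put $\lambda=1/|\zeta|=e^{\alpha x_0}$. By (8), $(1-t^\alpha/\zeta)^{-1}=y_\lambda(t)$ for one of two fixed $\vartheta$-profiles. By (22), every scalar function $v$ satisfies
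$$\|v\,\mathbf u(\zeta)\|_{\mathcal Y}\le C\|v\|_{[\lambda]}.$$
Put $L=(\vartheta/\theta)L(\Lambda_N)$. Since $|B_{\Lambda_N}|\le1$,
$$|B_{\Lambda_N}(\rho+i\xi)|\le|B_{\Lambda_N}(\rho+i\xi)|^{\vartheta/\theta}\le e^{\vartheta|\xi|-L}.$$
By Proposition 5, the integral in (24) converges in $\mathcal Y$, and its distance from $S_{\Lambda_N}\otimes V$ is at most
$$C\int_0^\infty\min\big\{(2+L)^Ce^{-L},\ e^{-\kappa x_0}\big\}\,dx_0\le(2+L)^{C'}e^{-L}.$$
Given $c<c_*$, choose $\vartheta$ with $c_*\vartheta/\theta>c$. Then (21) and (4) finish the proof. ∎

## 7. The $L^2(L^2)$ conjecture of Luo and Xie

Luo and Xie [1, §6] conjectured that polynomials of degree $M$ have temporal order $1+2\alpha$ in $L^2(0,1;H)$ in two cases. The first is $\|u_0\|_2<\infty$ with no source. The second is $u_0=0$ with a time-independent source $f\in H$.

**Proposition 7.** The polynomial Galerkin solution of $D^\alpha(u-u_0)+Au=f$, with $f\in H$ independent of $t$, satisfies
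$$\|u-U\|_{L^2(0,1;H)}\le CM^{-1-2\alpha}\|Au_0-f\|_H.$$

**Proof.** Subtracting the constant $A^{-1}f$ reduces the problem to $f=0$. Let $y=E_\alpha(-\lambda t^\alpha)$, and let $Y$ be its scalar Galerkin approximation. Let $\Phi$ be the orthogonal projection onto polynomials of degree at most $M$ for the weight $(1-t)^{-\alpha}$. Lemmas A.1 and 4.1 of [1] give
$$\langle D^\alpha(y-\Phi y),p\rangle=0\quad(\deg p\le M),\qquad\|y-\Phi y\|_{L^2}\le C\lambda M^{-1-2\alpha}.$$
Testing the error equation with $e=Y-\Phi y$ yields
$$\langle D^\alpha e,e\rangle+\lambda\|e\|_{L^2}^2=\lambda(y-\Phi y,e).$$
The first term has nonnegative real part, so $\|e\|_{L^2}\le\|y-\Phi y\|_{L^2}$. Hence $\|y-Y\|_{L^2}\le C\lambda M^{-1-2\alpha}$. Summing squares over the modes completes the proof. ∎

The same proof applies with $A$ replaced by its finite element discretization.
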